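\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{}{0em}{}[.]

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of Wilson's Inequality for Walks in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-0.5in}

\begin{abstract}
Write $w_k(G)$ for the number of walks with $k$ edges in a graph $G$. Wilson showed that, for sequences $a$ and $b$ of non-negative integers with the same sum,
\[
w_{a_1}(G) \cdots w_{a_n}(G) \geq w_{b_1}(G) \cdots w_{b_n}(G)
\]
is true in every graph exactly when $a$ majorizes $b$ with parity. We give a short, self-contained proof of this theorem, using neither entropy nor allocations.
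\end{abstract}

\section{Introduction}

A \textit{walk of length $k$} in a finite graph $G$ is a sequence $v_0, \dots, v_k$ of vertices in which consecutive vertices are adjacent. We write $w_k(G)$, or simply $w_k$, for the number of such walks.

\medskip

Many inequalities between products of these numbers are known. Blakley and Roy \cite{BlR} showed that $w_0^{k-1} w_k \geq w_1^k$. Erd\H{o}s and Simonovits \cite{ES} conjectured that $w_0^{k - \ell} w_k^{\ell} \geq w_\ell^k$ for odd $k \geq \ell$. Sa\u{g}lam \cite{MS} proved this by an information theoretic argument, and Blekherman and Raymond \cite{BR} gave a second proof. Dress and Gutman \cite{DG} showed that $w_{2i} w_{2j} \geq w_{i+j}^2$, and further families appear in \cite{HK, WK}. Blekherman and Raymond \cite{BR2} used tropicalization to find a list of inequalities that generates all the others. Wilson \cite{W} then gave an explicit criterion for the case where the two sides have the same number of factors and the same total length.

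\medskip

To state it, for $s$ a positive odd integer or $\infty$, let $U_s$ be the set of non-negative integers that are even or at least $s$. Terms of sequences are always counted with multiplicity.

\begin{definition}[Wilson] Let $a = (a_1, \dots, a_n)$ and $b = (b_1, \dots, b_n)$ be sequences of non-negative integers with the same sum. List the odd terms of $b$ as $b^o_1 \geq \dots \geq b^o_q$ and the even terms as $b^e_1 \geq \dots \geq b^e_{n-q}$, and put $b^o_0 = \infty$. Then $a$ \textit{majorizes $b$ with parity} if, whenever $0 \leq i \leq q$ and $0 \leq j \leq n - q$, at least $i + j$ terms of $a$ lie in $U_{b^o_i}$, and the largest $i+j$ of these have sum at least
\[
B_{i,j} := (b^o_1 + \dots + b^o_i) + (b^e_1 + \dots + b^e_j).
\]
\end{definition}

Wilson's theorem is the equivalence of (i) and (ii) below. Our proof passes through a third condition. For a positive odd integer $s$ and an integer $t$, define the \textit{hinge function}
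\[
\phi_{s,t}(k) = \begin{cases} \max\{k - t, 0\} & k \in U_s, \\ 0 & k \notin U_s. \end{cases}
\]

\begin{theorem} \label{main}
For sequences $a = (a_1, \dots, a_n)$ and $b = (b_1, \dots, b_n)$ of non-negative integers with the same sum, the following are equivalent.
\begin{enumerate}
\item[(i)] $w_{a_1}(G) \cdots w_{a_n}(G) \geq w_{b_1}(G) \cdots w_{b_n}(G)$ for every graph $G$.
\item[(ii)] $a$ majorizes $b$ with parity.
\item[(iii)] $\sum_{k=1}^n \phi_{s,t}(a_k) \geq \sum_{k=1}^n \phi_{s,t}(b_k)$ for every hinge function $\phi_{s,t}$.
\end{enumerate}
\end{theorem}

The proof that (ii) implies (i) in \cite{W} has two stages. The first settles the case $b_1 = \dots = b_n$ by rearranging walks and applying entropy. The second, which takes up most of that paper, averages these inequalities using a doubly stochastic matrix built by two greedy algorithms. Our proof is simpler in both stages.
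\begin{enumerate}
\item We need only two inequalities, each involving three walk counts. One is Cauchy--Schwarz, and the other is Jensen's inequality applied to a telescoping product.
\item No matrix is built. Differentiating one explicit function shows that $k \mapsto \log w_k$ is an affine function plus a non-negative combination of hinge functions.
\end{enumerate}

The main new step is this decomposition, Lemma \ref{decompose}. It is modeled on the classical proof of the majorization inequality of Hardy, Littlewood and P\'olya \cite{HLP} (see also \cite{MOA}), which decomposes a convex function into the functions $\max\{k-t,0\}$. The graphs we use for the converse are Wilson's, with parameters chosen so that one computation covers all cases.

\medskip

The matrix form of the theorem, also from \cite{W}, comes with the same proof.

\begin{corollary} \label{matrix}
Conditions (i)--(iii) are also equivalent to the statement that
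\[
\prod_{k=1}^n \langle A^{a_k} \mathbf{1}, \mathbf{1} \rangle \geq \prod_{k=1}^n \langle A^{b_k} \mathbf{1}, \mathbf{1} \rangle
\]
for every symmetric matrix $A$ with non-negative entries.
\end{corollary}

\subsection{Organization} Section \ref{sec2} shows that (ii) and (iii) are equivalent. Section \ref{sec3} proves the two inequalities we need, and Section \ref{sec4} uses them to show that (iii) implies (i). Section \ref{sec5} shows that (i) implies (iii).

\section{Notation and Hinge Functions} \label{sec2}

\subsection{Notation} Fix $a$ and $b$ as in Theorem \ref{main}. For a real function $F$ defined on their terms, let
\[
\Delta(F) = \sum_{k=1}^n F(a_k) - \sum_{k=1}^n F(b_k).
\]
Thus (iii) says that $\Delta(\phi_{s,t}) \geq 0$ for all $s$ and $t$. Since $a$ and $b$ have the same length and the same sum, $\Delta$ vanishes on affine functions. A sum over $u \sim v$ runs over ordered pairs of adjacent vertices.

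\subsection{Hinge Functions} The following is the usual test for weak majorization \cite{MOA}, applied inside each set $U_s$.

\begin{lemma} \label{test}
Conditions (ii) and (iii) are equivalent.
\end{lemma}

\begin{proof}
Assume (ii) and fix $s, t$. The terms of $b$ at which $\phi_{s,t}$ is positive are $b^o_1, \dots, b^o_i$ and $b^e_1, \dots, b^e_j$ for some $i, j$ with $b^o_i \geq s$. By (ii), some $i + j$ terms of $a$ lie in $U_{b^o_i} \subseteq U_s$ and have sum at least $B_{i,j}$. As $\phi_{s,t}$ is non-negative and $\phi_{s,t}(k) \geq k - t$ on $U_s$,
\[
\sum_{k=1}^n \phi_{s,t}(a_k) \geq B_{i,j} - (i+j)t = \sum_{k=1}^n \phi_{s,t}(b_k).
\]

Now assume (iii) and fix $i, j$ with $m = i + j \geq 1$. Let $a'_1 \geq \dots \geq a'_p$ be the terms of $a$ in $U_{b^o_i}$. Take $s = b^o_i$ if $i \geq 1$, and take $s$ odd and larger than every term of $a$ if $i = 0$. The $m$ summands of $B_{i,j}$ lie in $U_s$, so for every integer $t$,
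\[
\sum_{k=1}^p \max\{a'_k - t, 0\} = \sum_{k=1}^n \phi_{s,t}(a_k) \geq \sum_{k=1}^n \phi_{s,t}(b_k) \geq B_{i,j} - mt.
\]
Letting $t \to -\infty$ gives $p \geq m$. Taking $t = a'_m$ then gives $a'_1 + \dots + a'_m \geq B_{i,j}$.
\end{proof}

\section{Two Simpler Inequalities} \label{sec3}

Both inequalities in this section are known. The first is that of Dress and Gutman \cite{DG}. The second is a case of Sa\u{g}lam's theorem \cite{MS}, and is one of the generalized Erd\H{o}s--Simonovits inequalities of \cite{BR2}. Our proof of it takes its plan from \cite{MS, BR}, where a backtracking step is inserted at each position of a random walk. We replace their entropies by explicit ratios, in the spirit of Li and Szegedy \cite{LS}.

\begin{lemma} \label{two}
Let $G$ have at least one edge, so that every $w_k$ is positive. Then
\begin{enumerate}
\item[(a)] $w_{i+j}^2 \leq w_{2i} w_{2j}$ for all $i, j \geq 0$.
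\item[(b)] $(w_k / w_j)^2 \leq (w_{k+2} / w_k)^{k-j}$ whenever $0 \leq j < k$ and $j$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_i(v)$ be the number of walks of length $i$ starting at $v$. Cutting a walk at a vertex or at an edge gives
\[
w_{i+j} = \sum_v f_i(v) f_j(v), \qquad w_{i+j+1} = \sum_{u \sim v} f_i(u) f_j(v).
\]
Part (a) follows from the first identity and Cauchy--Schwarz.

For (b), write $j = 2h$ and choose $(X_0, \dots, X_k)$ uniformly from the walks of length $k$. Then, for $u \sim v$ in the second formula,
\[
P(X_i = v) = \frac{f_i(v) f_{k-i}(v)}{w_k}, \qquad P(X_i = u, X_{i+1} = v) = \frac{f_i(u) f_{k-i-1}(v)}{w_k}.
\]
No $X_i$ is an isolated vertex, so $R_i = f_i(X_i) / f_{k-i}(X_i)$ is well defined and positive. We compute
\[
\E[R_h] = \E\left[\frac{1}{R_{k-h}}\right] \leq \frac{1}{w_k} \sum_v f_h(v)^2 = \frac{w_j}{w_k},
\qquad
\E\left[\frac{R_{i+1}}{R_i}\right] = \frac{1}{w_k} \sum_{u \sim v} f_{k-i}(u) f_{i+1}(v) = \frac{w_{k+2}}{w_k}.
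\]
If positive random variables $Z_1, \dots, Z_r$ have product $1$, then their expectations have product at least $1$, because $\sum \log \E[Z_i] \geq \sum \E[\log Z_i] = 0$ by Jensen's inequality. Apply this to the $k - j + 2$ factors of
\[
R_h \cdot \frac{R_{h+1}}{R_h} \cdots \frac{R_{k-h}}{R_{k-h-1}} \cdot \frac{1}{R_{k-h}} = 1.
\]
The result is $(w_j / w_k)^2 (w_{k+2} / w_k)^{k-j} \geq 1$.
\end{proof}

\section{A Sweeping Argument} \label{sec4}

Plot the points $(k, \log w_k)$. For each $k$, take the highest line of slope $x$ that lies on or below the $k$th point and all earlier points of even index. As $x$ sweeps through the reals, the height of this line at $k$ rises to $\log w_k$. We show that the rate at which it rises is a hinge function of $k$.

\begin{lemma} \label{decompose}
Let $G$ have at least one edge and let $N \geq 0$ be even. On $\{0, \dots, N\}$, the function $k \mapsto \log w_k$ is an affine function plus a non-negative linear combination of hinge functions.
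\end{lemma}

\begin{proof}
Let $J_k$ consist of $k$ and the even integers in $[0, k)$. For real $x$, put
\[
z_k(x) = \log w_k - kx, \qquad g_k(x) = kx + \min_{j \in J_k} z_j(x).
\]
Each $g_k$ is continuous and piecewise linear. Choose $L$ so large that, for all $k \leq N$, the minimum is attained at $j = 0$ when $x = -L$ and at $j = k$ when $x = L$. Then $g_k(-L) = \log w_0 - kL$ and $g_k(L) = \log w_k$, so
\begin{equation} \label{integral}
\log w_k = \log w_0 - kL + \int_{-L}^{L} g_k'(x) \, dx.
\end{equation}
The lines $z_0, \dots, z_N$ have distinct slopes, so their crossings cut $[-L, L]$ into finitely many intervals. Inside each interval the values $z_0(x), \dots, z_N(x)$ are distinct and keep the same order. There $g_k' = k - \mu(k)$, where $\mu(k)$ is the $j \in J_k$ with the smallest $z_j(x)$. By \eqref{integral}, it is enough to find, for each interval, $s$ and $t$ such that
\begin{equation} \label{rate}
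k - \mu(k) = \phi_{s,t}(k) \quad \text{for all } 0 \leq k \leq N.
\end{equation}

Fix $x$ inside an interval and write $z_k = z_k(x)$. Take logarithms in Lemma \ref{two}. The terms in $x$ cancel, and we obtain
\begin{align}
2 z_{i+j} &\leq z_{2i} + z_{2j}, \label{A} \\
2(z_k - z_j) &\leq (k - j)(z_{k+2} - z_k) \qquad (j < k, \ j \text{ even}). \label{B}
\end{align}
Let $t$ be the even index in $[0, N]$ with the smallest $z_t$.

First let $k \leq t$. The sequence $z_0, z_2, \dots, z_N$ is convex by \eqref{A}, so $z_0 > z_2 > \dots > z_t$. If $k$ is odd, \eqref{A} also gives $z_k \leq (z_{k-1} + z_{k+1})/2 < z_{k-1}$. For either parity, then, $\mu(k) = k$.

Now let $t < k \leq N$. The set $J_k$ contains $t$, and its elements other than $k$ are even. Hence $\mu(k) = t$ if $z_k > z_t$, and $\mu(k) = k$ otherwise. The inequality $z_k > z_t$ holds for every even $k$ in this range, by the choice of $t$. If it holds for an odd $k$, then \eqref{B} with $j = t$ gives $z_{k+2} > z_k > z_t$. So it holds exactly when $k \in U_s$, where $s$ is the first odd number in $(t, N]$ for which it holds, or $s = N + 1$ if there is none. This proves \eqref{rate}.
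\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
If $G$ has no edges, then either the right side of (i) is $0$, or every term of $a$ and $b$ is $0$ and the two sides agree. Otherwise apply Lemma \ref{decompose} with $N$ at least as large as every term of $a$ and $b$. Since $\Delta$ is linear, vanishes on affine functions, and is non-negative on hinge functions, $\Delta(k \mapsto \log w_k) \geq 0$. This is (i).
\end{proof}

\section{A Construction When a Hinge Inequality Fails} \label{sec5}

Fix a positive odd integer $s$ and an integer $t$. Let $M$ be a large integer and put $D = M^{s + |t|}$. Asymptotic notation refers to $M \to \infty$ with $s$, $t$ and $k$ fixed. Following Wilson \cite{W}, we take $G$ to be the disjoint union of a layered graph $H$ and a regular graph $K$.

\subsection{The Graph $H$} The layers are $V_0, \dots, V_s$. The two end layers have $D^3$ vertices each, and the others have $D$ vertices each. If $s \geq 3$, join $V_i$ completely to $V_{i+1}$ for $1 \leq i \leq s - 2$, join $V_1$ to $V_0$ by $D$ disjoint stars with $D^2$ leaves each, and join $V_{s-1}$ to $V_s$ in the same way. If $s = 1$, join $V_0$ to $V_1$ by $D^2$ disjoint copies of $K_{D,D}$. In both cases, when $|i - j| = 1$, every vertex of $V_i$ has exactly $D \sqrt{|V_j| / |V_i|}$ neighbors in $V_j$.

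\subsection{The Graph $K$} Take $D^2 M^{t+1}$ disjoint copies of $K_{D/M, D/M}$. This graph is $(D/M)$-regular on $2 D^3 M^t$ vertices, so $w_k(K) = 2 D^{k+3} M^{t-k}$.

\begin{lemma} \label{count}
For every $k \geq 0$, we have $w_k(G) = \Theta\big( M^{\phi_{s,t}(k)} \, w_k(K) \big)$.
\end{lemma}

\begin{proof}
Let $p_0, \dots, p_k$ be a walk in the path on $0, \dots, s$. Multiplying degrees, we see that exactly $D^k \sqrt{|V_{p_0}| |V_{p_k}|}$ walks of $H$ visit the layers in this order. This number is $D^{k+3}$ if $p_0, p_k \in \{0, s\}$, and is at most $D^{k+2}$ otherwise. As $s$ is odd, a walk of the first kind exists if and only if $k \in U_s$.

So for $k \in U_s$ we have $w_k(H)/w_k(K) = \Theta(M^{k-t})$. For $k \notin U_s$ we have $k < s$, and $w_k(H)/w_k(K) = O(M^{k-t}/D) = O(1)$. The lemma follows from $w_k(G) = w_k(H) + w_k(K)$.
\end{proof}

\begin{proof}[Proof that (i) implies (iii)]
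Since $\log w_k(K)$ is affine in $k$, Lemma \ref{count} gives
\[
\frac{w_{a_1}(G) \cdots w_{a_n}(G)}{w_{b_1}(G) \cdots w_{b_n}(G)} = \Theta\big( M^{\Delta(\phi_{s,t})} \big).
\]
If $\Delta(\phi_{s,t}) < 0$, this ratio tends to $0$, and (i) fails for large $M$.
\end{proof}

With Lemma \ref{test} and Section \ref{sec4}, this completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{matrix}]
Adjacency matrices show that the matrix statement implies (i). Conversely, assume (iii). The case $A = 0$ is like that of a graph with no edges. For $A \neq 0$, put $w_k = \langle A^k \mathbf{1}, \mathbf{1} \rangle > 0$ and $f_i = A^i \mathbf{1}$, and write $u \sim v$ when $A_{uv} > 0$. In the proof of Lemma \ref{two}, choose the walk with probability proportional to $A_{X_0 X_1} \cdots A_{X_{k-1} X_k}$. Each term indexed by a pair $u \sim v$ gains a factor $A_{uv}$, and nothing else changes. Section \ref{sec4} uses only that lemma, so it applies as written.
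\end{proof}

\end{document}
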